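\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pr}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\mm}{\mathfrak M}
\newcommand{\cp}{\mathbf{C}_{\mathfrak p}}
\newcommand{\ol}{\mathcal O}
\newcommand{\n}{\mathcal N}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Col}{\mathrm{Col}}

\begin{document}

\title[Wiles' reciprocity at a fixed level]{A short proof of Wiles' reciprocity for rank 1 Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the explicit reciprocity law of Bars and Longhi for sign-normalized rank 1 Drinfeld modules. At a fixed level of the torsion tower, the Kummer pairing is given by a difference quotient of the norm of Coleman's power series, and the analytic pairing is the corresponding derivative.
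\end{abstract}

\maketitle

\section{Introduction}

The explicit reciprocity laws of Artin--Hasse \cite{artinhasse}, Iwasawa \cite{iwasawa} and Wiles \cite{wiles} express a Kummer pairing through a logarithm, a logarithmic derivative and a trace. For Lubin--Tate groups there is an account based on Coleman's power series \cite{col} in de Shalit's book \cite[I, \S4]{desh}. In positive characteristic, Angl\`es \cite{angles} treated the Carlitz module, and Bars and Longhi \cite{bl} proved the law for every sign-normalized rank 1 Drinfeld module over every global function field. Their result was extended to more general formal Drinfeld modules by Ala Eddine \cite{ala}, with a similar method, and by Ala Eddine and Omidi Koma \cite{alaomidi}, with Kolyvagin's method of derivations.

The proof in \cite{bl} (outlined in the survey \cite[\S3]{balo}) first reduces to the case where the second argument of the pairing is a torsion point $\omega_m$. It then compares a norm with a trace in the $m$-th field $K_m$ of the tower, for $m$ large. Since the field changes with $m$, all error terms have to be controlled along the tower. This requires the different of $K_m$, estimates for traces, and a bound for the vanishing of the Kummer pairing. The same estimates appear in \cite{ala}.

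Here we prove the theorem of Bars and Longhi, in its full generality, without the reduction and without these estimates. We fix the level $n$ once and for all. Let $a$ be in the maximal ideal of $K_n$, let $u=(u_m)$ be a norm compatible system and let $g$ be its Coleman series. In the notation of \S\ref{setting}, we show that for all large $r$
\begin{equation}\label{intro}
(a,u_n)_n=\frac{1}{\eta^{n+r}}\left(1-N_{K_n/F_\pr}\frac{g(\omega_n)}{g(\omega_n+\Phi_{\eta^r}(a))}\right)\cdot\omega_n .
\end{equation}
This identity only says that $g(\omega_n+\Phi_{\eta^r}(a))$ is a norm from a certain Eisenstein extension. The reciprocity law follows on letting $r\to\infty$, because the derivative of the norm is the trace. The fact that the analytic pairing is well defined comes out of the same argument.

Two ingredients are borrowed. The first is to add a small element to a torsion point, and so bring in the known action of the norm symbol on higher torsion. It is used for $g=x$, at a varying level, in \cite[\S4.3]{bl}, following \cite[I, \S4]{desh}; these are the arguments closest to ours. The second is the familiar remark that a product over the translates of a point by torsion is a norm (see \cite[\S4.1]{bl} and \cite[Proposition 4.3]{ala}). Our contribution is to apply them directly to the Coleman series, while making the perturbation small independently of the level.

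In \S\ref{setting} we fix notation and state the results we quote: class field theory, Hayes' description of the torsion fields and the existence of the logarithm. All of these are also quoted in \cite{bl}, and no result proved there is used. In \S\ref{coleman} we recall, with proof, the construction of the Coleman series, which is needed to state the law. The law itself is proved in \S\ref{law}.

\section{Setting}\label{setting}

Let $F$ be a global function field with constant field $\F_q$. We choose a place $\infty$ and a sign function $\sgn$ on $F_\infty^*$, and call an element \emph{positive} if its sign is $1$. Let $A$ be the ring of elements of $F$ with no pole outside $\infty$, and let $\pr$ be a nonzero prime of $A$.

\subsection{Rank 1 Drinfeld modules}
Let $H^+$ be the normalizing field attached to $\sgn$, let $B^+$ be the integral closure of $A$ in $H^+$, and let $\Phi$ be a $\sgn$-normalized rank 1 Drinfeld $A$-module. We use the following facts from Hayes' theory (\cite[\S\S11--16]{hayes}, \cite[chapter 7]{goss}), in which $m\geq1$.
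\begin{enumerate}
\item[(H1)] For $0\neq c\in A$, the additive polynomial $\Phi_c(x)=cx+\cdots\in B^+[x]$ has degree $|A/c|$, and it is monic if $c$ is positive. The torsion module $\Phi[\pr^m]$ is isomorphic to $A/\pr^m$.
\item[(H2)] The extension $H^+/F$ is abelian and unramified at $\pr$. If $f$ is its residue degree at $\pr$, then $\pr^f$ has a unique positive generator $\eta$.
\item[(H3)] The generators of $\Phi[\pr^m]$ are the roots of a polynomial in $B^+[x]$ which is Eisenstein at the primes above $\pr$.
\item[(H4)] The field $H^+(\Phi[\pr^m])$ is the narrow ray class field of $F$ modulo $\pr^m$. In particular it is abelian over $F$ and unramified outside $\pr$ and $\infty$, and positive elements have trivial norm symbol at $\infty$. If $c\in A$ is positive and prime to $\pr$, the Artin symbol of the ideal $(c)$ acts on $\Phi[\pr^m]$ as $\Phi_c$.
\end{enumerate}

\subsection{The local tower}
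Let $F_\pr$ and $A_\pr$ denote completions, let $\cp$ be a completed algebraic closure of $F_\pr$, and put $\mm:=\{z\in\cp:|z|<1\}$. Embed $H^+$ in $\cp$ over $F$ and let $K:=H^+F_\pr$. We write $\ol$ for its ring of integers and $\m=(\pi)$ for the maximal ideal. By (H2), the field $\ol/\m$ has $Q:=|A/\eta|$ elements.

We abbreviate
$$P:=\Phi_\eta,\qquad W_n:=\Phi[\pr^{fn}],$$
and write $P^n=\Phi_{\eta^n}$ for the $n$-th iterate of $P$. By (H3) we have $W_n\subset\mm$, so (H1) gives
\begin{equation}\label{prod}
P^n(x)=\prod_{w\in W_n}(x+w)\equiv x^{Q^n}\pmod{\m}.
\end{equation}
The action of $A$ on $\Phi[\pr^\infty]=\bigcup W_n$ extends to an action of $A_\pr$, written $c\cdot w$.

Fix a generator $\omega=(\omega_n)_{n\geq1}$ of the Tate module. Thus $\omega_n$ generates $W_n$, its annihilator is $\eta^nA_\pr$, and $P(\omega_{n+1})=\omega_n$. Let $K_n:=K(W_n)=K(\omega_n)$, with ring of integers $\ol_n$ and maximal ideal $\m_n$. By (H3), $K_n/K$ is totally ramified with uniformizer $\omega_n$, so that $\ol_n=\ol[\omega_n]$. By (H4), $K_n/F_\pr$ is abelian. We denote by $N_n$ and $\Tr_n$ its norm and trace, and by $N^m_n$ the norm of $K_m/K_n$. Finally, $\ol((x)):=\ol[[x]][x^{-1}]$.

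\begin{lem}\label{eis}
Let $z$ be a uniformizer of $K_n$ and let $P^k(\xi)=z$, with $k\geq1$. Then $\xi\in\mm\setminus W_k$ and, for every $h\in\ol((x))$,
$$N_{K_n(\xi)/K_n}\,h(\xi)=\prod_{w\in W_k}h(\xi+w).$$
\end{lem}

\begin{proof}
By \eqref{prod}, the polynomial $P^k(x)-z$ is Eisenstein over $K_n$. Its roots, the distinct elements $\xi+w$, are therefore the conjugates of $\xi$ and lie in $\mm\setminus\{0\}$. The $K_n$-embeddings of $K_n(\xi)$ are continuous, so they commute with the evaluation of $h$.
\end{proof}

\subsection{The logarithm}
There is a unique $\F_q$-linear power series $\lambda(x)=x+\cdots\in K[[x]]$ such that $\lambda\circ\Phi_c=c\lambda$ for all $c\in A$, and it converges on $\mm$ (Rosen \cite[\S2]{rosen}).

\begin{lem}\label{log}
If $a\in\mm$, then $P^r(a)\to0$ and $\eta^{-r}P^r(a)\to\lambda(a)$ as $r\to\infty$.
\end{lem}

\begin{proof}
By \eqref{prod}, $|P(z)|\leq|z|\max\{|\pi|,|a|\}$ whenever $|z|\leq|a|$. This gives the first limit. Write $\lambda(x)=x\mu(x)$, with $\mu(0)=1$. Then $\lambda(a)=\eta^{-r}P^r(a)\,\mu(P^r(a))$, and the last factor tends to $1$.
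\end{proof}

\subsection{Norm symbols}
For a local field $L$, let $y\mapsto(y,L^{ab}/L)$ be the norm symbol, normalized so that uniformizers induce the Frobenius on unramified extensions. We need two of its standard properties \cite[XI, XIII, XIV]{serre}.
\begin{enumerate}
\item[(L1)] If $M/L$ is finite abelian, the elements of $L^*$ whose symbol is trivial on $M$ form the subgroup $N_{M/L}M^*$, which is open.
\item[(L2)] If $M/L$ is finite separable and $y\in M^*$, then $(y,M^{ab}/M)$ restricts to $(N_{M/L}\,y,L^{ab}/L)$.
\end{enumerate}

The next lemma is the Lubin--Tate formula \cite{lt} in our setting. As in \cite[\S2.5]{bl}, it is read off from the global theory.

\begin{lem}\label{lt}
For $e\in\ol_n^*$ and $w\in\Phi[\pr^\infty]$ one has $(e,K_n^{ab}/K_n)(w)=N_n(e)^{-1}\cdot w$.
\end{lem}

\begin{proof}
By (L2) it suffices to show that $(c,F_\pr^{ab}/F_\pr)$ acts on $\Phi[\pr^m]$ as $c^{-1}$ for all $c\in A_\pr^*$. Suppose first that $c\in A$ is positive and prime to $\pr$. The product of all the local symbols of $c$ in $\Gal(H^+(\Phi[\pr^m])/F)$ is trivial. By (H4), the factor at $\infty$ is trivial and the factors outside $\pr$ and $\infty$ together act as $c$. Hence the factor at $\pr$ acts as $c^{-1}$. Such elements $c$ are dense in $A_\pr^*$, because for $b\in A\setminus\pr$ the element $b+\eta^j$ is positive for large $j$. The lemma follows by continuity.
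\end{proof}

\section{Coleman's power series}\label{coleman}

The following theorem is due to Coleman \cite{col}, and was transposed to Drinfeld modules in \cite[\S3]{bl}. We include Coleman's argument for completeness. It is enough to have his norm operator on polynomials.

\begin{thm}[Coleman]\label{col}
Let $u=(u_n)\in\varprojlim K_n^*$, the limit being taken along the norms. There is a unique $g=\Col_u\in\ol((x))^*$ such that $g(\omega_n)=u_n$ for all $n\geq1$. It satisfies
\begin{equation}\label{dist}
g(P^k(\xi))=\prod_{w\in W_k}g(\xi+w)\qquad(k\geq1,\ \xi\in\mm\setminus W_k).
\end{equation}
\end{thm}

\begin{proof}
By Weierstrass preparation, a nonzero element of $\ol((x))$ has finitely many zeroes in $\mm$. This gives uniqueness. By \eqref{prod} and Lemma \ref{eis}, the system $\omega$ is norm compatible and the theorem holds for it with $g=x$. Dividing $u$ by a power of $\omega$, we may therefore assume that all the $u_n$ are units.

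For $h\in\ol[x]$, the product $\prod_{w\in W_1}h(x+w)$ is symmetric in the roots of the monic polynomial $P(T)-P(x)$. It therefore equals $(\n h)(P(x))$ for a unique $\n h\in\ol[x]$, and Lemma \ref{eis} gives $(\n h)(\omega_n)=N^{n+1}_nh(\omega_{n+1})$. Modulo $\m_1$ we have $(\n h)(x^Q)\equiv h(x)^Q\equiv h(x^Q)$, so $\n h\equiv h\pmod\m$. For $j\geq1$ and $d\in\ol[x]$, expanding the product gives
$$\big(\n(h+\pi^jd)-\n h\big)\circ P\equiv\pi^j\,Q\,d\,h^{Q-1}=0\pmod{\pi^j\m_1}.$$
Since $P$ is monic, it follows that $\n(h+\pi^jd)\equiv\n h\pmod{\m^{j+1}}$. By induction,
$$\n^{j+1}h\equiv\n^jh\pmod{\m^{j+1}}\qquad(j\geq0).$$

Now choose $h_j\in\ol[x]$ with $h_j(\omega_{2j})=u_{2j}$, and put $g_j:=\n^jh_j$. Modulo $\pi^{j+1}$ we have
$$\n g_j\equiv g_j\qquad\text{and}\qquad g_j(\omega_n)\equiv(\n^{2j-n}h_j)(\omega_n)=u_n\quad(1\leq n\leq j).$$
As $\ol$ is compact, a subsequence of $(g_j)$ converges coefficientwise, hence pointwise on $\mm$, to some $g\in\ol[[x]]$. In the limit we get \eqref{dist} for $k=1$, and $g(\omega_n)=u_n$ for all $n$. In particular $g$ is a unit. Formula \eqref{dist} for all $k$ follows by induction, because $P:W_{k+1}\to W_k$ is onto with kernel $W_1$.
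\end{proof}

\section{The explicit reciprocity law}\label{law}

Fix $n\geq1$, $a\in\m_n$ and $u\in\varprojlim K_m^*$, and put $g:=\Col_u$. For $y\in K_n^*$ write $\sigma_y:=(y,K_n^{ab}/K_n)$. By Lemma \ref{log}, $\omega_n+P^r(a)$ is a uniformizer of $K_n$ when $r$ is large. For such $r$ define
$$e_r:=\frac{g(\omega_n+P^r(a))}{g(\omega_n)}\in\ol_n^*,\qquad s_r:=\frac{1-N_n(e_r)^{-1}}{\eta^{n+r}}\in F_\pr .$$
Note that $e_r\to1$ as $r\to\infty$. We shall compute both pairings from the sequence $(s_r)$.

\subsection{The Kummer pairing}
Choose $\alpha$ with $P^n(\alpha)=a$. The roots of the separable polynomial $P^n(x)-a$ are the translates of $\alpha$ by $W_n\subset K_n$. Hence $K_n(\alpha)/K_n$ is abelian, and
$$(a,y)_n:=\sigma_y(\alpha)-\alpha\in W_n\qquad(y\in K_n^*)$$
does not depend on the choice of $\alpha$. The next proposition is formula \eqref{intro}.

\begin{prop}\label{kummer}
For all large $r$ one has $s_r\in A_\pr$ and $(a,u_n)_n=s_r\cdot\omega_n$.
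\end{prop}

\begin{proof}
Consider
$$\xi:=\omega_{2n+r}+\alpha\in K_n^{ab}.$$
Then $P^{n+r}(\xi)=\omega_n+P^r(a)$ is a uniformizer of $K_n$. By Lemma \ref{eis} and \eqref{dist},
$$N_{K_n(\xi)/K_n}\,g(\xi)=\prod_{w\in W_{n+r}}g(\xi+w)=g(\omega_n+P^r(a))=u_ne_r .$$
So $\sigma_{u_n}\sigma_{e_r}$ fixes $\xi$, by (L1). Again by (L1), $\sigma_{u_n}$ fixes $\omega_{2n+r}$, because $u_n$ is a norm from $K_{2n+r}$; and $\sigma_{e_r}$ fixes $\alpha$ for large $r$, because $e_r\to1$ and $\alpha$ does not depend on $r$. The two symbols commute, so Lemma \ref{lt} gives
$$\omega_{2n+r}+\alpha=\sigma_{u_n}\sigma_{e_r}(\xi)=N_n(e_r)^{-1}\cdot\omega_{2n+r}+\sigma_{u_n}(\alpha).$$
In other words,
$$(a,u_n)_n=\big(1-N_n(e_r)^{-1}\big)\cdot\omega_{2n+r}.$$
The left-hand side is killed by $\eta^n$, and the annihilator of $\omega_{2n+r}$ is $\eta^{2n+r}A_\pr$. Hence $s_r\in A_\pr$, and the right-hand side is $s_r\eta^{n+r}\cdot\omega_{2n+r}=s_r\cdot\omega_n$.
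\end{proof}

\subsection{The analytic pairing}
Write $\dlog g:=g'/g$ and put
$$t_n(a,u):=\Tr_n\big(\eta^{-n}\lambda(a)\dlog\Col_u(\omega_n)\big)\in F_\pr .$$

\begin{prop}\label{analytic}
The sequence $(s_r)$ converges to $t_n(a,u)$.
\end{prop}

\begin{proof}
As $\varepsilon\to0$ in the fixed field $K_n$, we have
$$\frac{g(\omega_n+\varepsilon)}{g(\omega_n)}=1+\varepsilon\dlog g(\omega_n)+O(|\varepsilon|^2),\qquad N_n(1+\varepsilon)^{-1}=1-\Tr_n(\varepsilon)+O(|\varepsilon|^2).$$
The first formula is Taylor's expansion, and the second comes from expanding the product of the conjugates of $1+\varepsilon$. Combining them, and using that $\Tr_n$ is $F_\pr$-linear, we get
$$\eta^ns_r=\Tr_n\big(\eta^{-r}P^r(a)\dlog g(\omega_n)\big)+O\big(|\eta^{-r}P^r(a)|\,|P^r(a)|\big),$$
with an implied constant independent of $r$. By Lemma \ref{log}, the first term tends to $\eta^nt_n(a,u)$ and the second to $0$.
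\end{proof}

\subsection{The reciprocity law}
We now allow $n$ to vary. Let $\varinjlim\m_n$ be the limit along the maps $P:\m_n\to\m_{n+1}$. Its elements are represented by sequences $\mathbf a=(a_n)_{n\geq n_0}$ with $a_n\in\m_n$ and $a_{n+1}=P(a_n)$. A root of $P^n(x)=a_n$ is also a root of $P^{n+1}(x)=a_{n+1}$. Hence (L2) shows that
$$(\mathbf a,u):=(a_n,u_n)_n$$
is independent of $n\geq n_0$. This is the limit form of the Kummer pairing. The last assertion below is the main theorem of \cite{bl}.

\begin{thm}\label{main}
Let $u\in\varprojlim K_n^*$. For every $n\geq1$ and every $a\in\m_n$, the element $t_n(a,u)$ lies in $A_\pr$ and
$$(a,u_n)_n=t_n(a,u)\cdot\omega_n .$$
Consequently the formula
$$[\mathbf a,u]:=\Tr_n\big(\eta^{-n}\lambda(a_n)\dlog\Col_u(\omega_n)\big)\cdot\omega_n\qquad(n\geq n_0)$$
gives a well-defined pairing $\varinjlim\m_n\times\varprojlim K_n^*\to\Phi[\pr^\infty]$, and $(\mathbf a,u)=[\mathbf a,u]$ for all $\mathbf a$ and $u$.
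\end{thm}

\begin{proof}
By Proposition \ref{analytic}, $t_n(a,u)-s_r\in\eta^nA_\pr$ for large $r$. Proposition \ref{kummer} then gives $t_n(a,u)\in A_\pr$ and $t_n(a,u)\cdot\omega_n=s_r\cdot\omega_n=(a,u_n)_n$. Taking $a=a_n$, we see that the expression defining $[\mathbf a,u]$ makes sense and equals $(\mathbf a,u)$ for every $n\geq n_0$.
\end{proof}

\subsubsection{The case of Lubin--Tate groups}
The argument of this section also proves Wiles' original formula. Replace both $F_\pr$ and $K$ by a finite extension of $\Q_p$ with residue field $\F_Q$. Let $\eta$ be a uniformizer, let $P(x)=\eta x+x^Q$, and let $\oplus$ be the associated Lubin--Tate group law, with logarithm $\lambda$. With $\oplus$ in place of the addition of points, Lemmas \ref{eis} and \ref{log} keep their proofs, while Lemma \ref{lt} and Theorem \ref{col} are the theorems of \cite{lt} and \cite{col}.

Proposition \ref{kummer} is then proved as above, with $e_r=g(\omega_n\oplus P^r(a))/g(\omega_n)$ and $\xi=\omega_{2n+r}\oplus\alpha$. The only change in Proposition \ref{analytic} comes from the expansion $\omega_n\oplus\varepsilon=\omega_n+\varepsilon/\lambda'(\omega_n)+O(|\varepsilon|^2)$. The result is
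$$(a,u_n)_n=\Tr_n\left(\eta^{-n}\lambda(a)\,\frac{\dlog\Col_u(\omega_n)}{\lambda'(\omega_n)}\right)\cdot\omega_n .$$

\begin{thebibliography}{99}

\bibitem{ala} M. Ala Eddine: Explicit reciprocity laws for formal Drinfeld modules. arXiv:2202.02348.
\bibitem{alaomidi} M. Ala Eddine, B. Omidi Koma: The norm residue symbol for formal Drinfeld modules. arXiv:2211.10368.
\bibitem{angles} B. Angl\`es: On explicit reciprocity laws for the local Carlitz--Kummer symbols. {\em J. Number Theory} {\bf 78} (1999), 228--252.
\bibitem{artinhasse} E. Artin, H. Hasse: Die beiden Erg\"anzungss\"atze zum Reziprozit\"atsgesetz der $l^n$-ten Potenzreste im K\"orper der $l^n$-ten Einheitswurzeln. {\em Abh. Math. Sem. Univ. Hamburg} {\bf 6} (1928), 146--162.
\bibitem{bl} F. Bars, I. Longhi: Coleman's power series and Wiles' reciprocity for rank 1 Drinfeld modules. {\em J. Number Theory} {\bf 129} (2009), 789--805; arXiv:math/0702441.
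\bibitem{balo} F. Bars, I. Longhi: Reciprocity laws \`a la Iwasawa--Wiles. arXiv:0810.0229.
\bibitem{col} R. Coleman: Division values in local fields. {\em Invent. Math.} {\bf 53} (1979), 91--116.
\bibitem{desh} E. de Shalit: Iwasawa theory of elliptic curves with complex multiplication. Perspectives in Mathematics 3, Academic Press, Boston, 1987.
\bibitem{goss} D. Goss: Basic structures of function field arithmetic. Springer-Verlag, 1996.
\bibitem{hayes} D. Hayes: A brief introduction to Drinfeld modules. In: The arithmetic of function fields (Columbus, OH, 1991), 1--32. de Gruyter, Berlin, 1992.
\bibitem{iwasawa} K. Iwasawa: On explicit formulas for the norm residue symbol. {\em J. Math. Soc. Japan} {\bf 20} (1968), 151--164.
\bibitem{lt} J. Lubin, J. Tate: Formal complex multiplication in local fields. {\em Ann. of Math.} {\bf 81} (1965), 380--387.
\bibitem{rosen} M. Rosen: Formal Drinfeld modules. {\em J. Number Theory} {\bf 103} (2003), 234--256.
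\bibitem{serre} J.-P. Serre: Local fields. GTM 67, Springer-Verlag, 1979.
\bibitem{wiles} A. Wiles: Higher explicit reciprocity laws. {\em Ann. of Math.} {\bf 107} (1978), 235--254.

\end{thebibliography}

\end{document}
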